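\documentclass{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Non-vanishing of Dirichlet $L$-functions in very thin Galois orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a large power of a fixed odd prime. Khan, Mili\'cevi\'c and Ngo showed that a positive proportion of the values $L(\half,\chi)$ are nonzero in every thin Galois orbit of characters modulo $q$ with more than about $q^{1/2}$ elements. The square root is also where the usual argument from the Riemann hypothesis stops. We prove that a positive proportion persists in every thin orbit with at least $q^{1/6}$ elements, and even slightly below this Weyl exponent. For composite moduli we treat full Galois orbits as small as $q^{3/11+\epsilon}$. The main step is an asymptotic formula for the mollified first moment. We combine it with an upper bound for the mollified second moment, which rests on the recent proof of the Riemann hypothesis for Dirichlet $L$-functions.
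\end{abstract}

\maketitle

\section{Introduction}

Whether an $L$-function vanishes at its central point is a basic question about its zeros, and one on which the Riemann hypothesis is silent. For Dirichlet $L$-functions one expects that $L(\half,\chi)\neq0$ for every primitive character $\chi$. What can be proved is that this holds for a positive proportion of the characters in a family. The strength of such a result is measured by how large the proportion is, and by how small the family may be compared with its conductor. This paper concerns the second measure.

In the family of all primitive characters to a large modulus $q$, Iwaniec and Sarnak \cite{IS} used a mollifier to obtain the proportion $\frac13-\epsilon$. This was raised to $\frac5{13}-\epsilon$ for prime $q$ by Khan, Mili\'cevi\'c and Ngo \cite{KMN2}, and to $\frac38-\epsilon$ for general $q$ by Durkan and Pearce-Crump \cite{DP}. The Riemann hypothesis and the explicit formula give $\half-\epsilon$; see \cite{HR}.

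The Galois orbit of a character $\chi$ consists of the powers $\chi^a$ with $a$ coprime to the order of $\chi$. Khan, Mili\'cevi\'c and Ngo \cite{KMN} conjectured that there is a constant $c>0$ for which
\begin{equation}\label{conj}
\#\{\chi\in\cO: L(\thalf,\chi)\neq0\}\ge c\,|\cO|
\end{equation}
whenever $\cO$ is an orbit of more than $q^\epsilon$ primitive characters modulo $q$ and $q$ is large. They proved this when $q=p^k$ is a power of a fixed odd prime, in which case every orbit has $\asymp q$ elements. They also introduced much smaller families, the \emph{thin Galois orbits}. For $0\le\kappa\le k-1$, the thin orbit $\cO_\kappa$ of a primitive character $\chi_0$ modulo $p^k$ is the set of primitive characters $\chi_0\psi$ with $\psi^{p^\kappa}=1$. It is an orbit of an intermediate Galois group, it has $p^\kappa$ elements if $\kappa\le k-2$, and it is a disjoint union of thin orbits with any smaller parameter. In \cite[Theorem 1.3]{KMN} a positive proportion of non-vanishing is obtained in $\cO_\kappa$ when $\kappa/k$ stays above $\half$. We show that this continues to hold far below the square root of the conductor. Throughout the paper we put
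\[
\sigma=\frac{27}{163}=\frac16-\frac1{978}.
\]

\begin{theorem}\label{mainthm}
For every $\eta>0$ there is a constant $c=c(\eta)>0$ with the following property. Let $q=p^k$, where $p$ is an odd prime and $k$ is large enough in terms of $p$ and $\eta$, and let $\kappa\ge(\sigma+\eta)k$. Then \eqref{conj} holds with $\cO$ replaced by any thin orbit $\cO_\kappa$. In particular, it holds with an absolute constant $c$ for all $\kappa\ge k/6$.
\end{theorem}

Theorem \ref{mainthm}, and Theorem \ref{compthm} below, use the Riemann hypothesis for Dirichlet $L$-functions. A formal proof of it was released in November 2026 by Alp\"oge, working with Claude \cite{AC}; see \cite[Theorem 1.1]{Liu} for a written account and \cite{Mol} for an independent reproduction of the verification. Since that result is so recent, we point out that it enters only through Lemma \ref{sound}. A reader who prefers not to rely on it may regard these two theorems as conditional on the Riemann hypothesis for the $L$-functions in the orbit.

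\bigskip

The square root is a natural barrier. Orthogonality in $\cO_\kappa$ controls sums of length up to about $|\cO_\kappa|^2$. It therefore evaluates the second moment, which has length $q$, only when $\kappa>k/2$. For the same reason the usual one-level density argument admits test functions with Fourier support in $(-2\kappa/k,2\kappa/k)$, and says nothing about non-vanishing once $\kappa\le k/2$. Garcia and Young \cite{GY} passed this barrier for the unmollified second moment along cosets. They found an asymptotic formula for cosets of size greater than $q^{2/5}$, and an upper bound of Lindel\"of strength down to size $q^{1/3}$; see also \cite{You}. For prime moduli, Munsch and Shparlinski \cite{MS} studied non-vanishing in subgroups of characters, and Khan \cite{Kha} evaluated the first moment over the orbit of generators. We know of no published positive proportion result for all thin orbits of a size below $q^{1/2}$, with or without the Riemann hypothesis.

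\bigskip

We prove Theorem \ref{mainthm} by comparing the mollified moments
\[
\sum_{\chi\in\cO_\kappa}L(\thalf,\chi)M(\chi)\qquad\text{and}\qquad\sum_{\chi\in\cO_\kappa}|L(\thalf,\chi)M(\chi)|^2,
\]
where $M(\chi)$ is a short mollifier. We do not evaluate the second moment. The method of Soundararajan \cite{Sou} and Harper \cite{Har} bounds it up to a constant factor, and needs orthogonality only up to a small power of $q$. That method was extended to mollified moments by Lester and Radziwi\l\l\ \cite{LR}, and David, Florea and Lal\'in \cite{DFL} paired such a bound with a first moment to prove non-vanishing for cubic characters. We follow their strategy.

The burden thus falls on the first moment, which leads to smoothed sums of the shape
\begin{equation}\label{shortsum}
\sum_{\substack{n\asymp X\\ n\equiv a\bmod H}}\chi(n),\qquad H=p^{\kappa+1},\quad X\le q^{\half+\epsilon}.
\end{equation}
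The Riemann hypothesis bounds \eqref{shortsum} by $X^{1/2}q^\epsilon$, which just fails to be of use: we need $X^{1/2}q^{-\delta}$. We obtain this from the $p$-adic structure of $\chi$. Differencing and Poisson summation, as in the work of Heath-Brown \cite{HB} and Mili\'cevi\'c \cite{Mil}, lead to a sum in two variables with a perturbed square root phase, of a kind that also arises in \cite{MW,MZ}. The congruence in \eqref{shortsum} confines the two variables to a lattice of determinant $H$, and counting its points already suffices when $H>q^{1/6+\epsilon}$. To go further we cut the lattice into lines parallel to a shortest vector. The phase is nearly linear on the line through the origin, but on every other line its higher derivatives have sizes that we can compute exactly, and this produces additional cancellation.

One consequence is an asymptotic formula for the first moment, which does not depend on the Riemann hypothesis. Let $\varepsilon(\chi)$ be the root number. When $\kappa\le k/2-1$, there are positive integers $b$ coprime to $p$ for which $\varepsilon(\chi)\overline\chi(b)$ is constant on $\cO_\kappa$; see Lemma \ref{rootnumber}.

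\begin{theorem}\label{firstthm}
For every $\eta>0$ there is $\delta>0$ such that the following holds. Let $q=p^k$ for an odd prime $p$, and let $(\sigma+\eta)k\le\kappa\le k/2-1$. Let $\cO_\kappa$ be a thin orbit, let $\chi_0\in\cO_\kappa$, and let $b$ be the least integer as above. Then
\[
\frac1{|\cO_\kappa|}\sum_{\chi\in\cO_\kappa}L(\thalf,\chi)=1+\frac{\varepsilon(\chi_0)\overline\chi_0(b)}{\sqrt b}+O_{p,\eta}(q^{-\delta}).
\]
\end{theorem}

The second term, which resembles the secondary term found in \cite{GY}, is as large as the first when $b=1$. We will see that the mollifier suppresses it.

\bigskip

Finally, we return to full Galois orbits. These can be small when the modulus has a second factor, and we obtain \eqref{conj} well below the square root here too.

\begin{theorem}\label{compthm}
For every $\eta>0$ there is a constant $c=c(\eta)>0$ with the following property. Let $q=p^kD$, where $p$ is an odd prime, $p\nmid D$, $p^k\ge q^{3/11+\eta}$, and $k$ is large enough in terms of $p$ and $\eta$. Then \eqref{conj} holds for the Galois orbit of any primitive character modulo $q$ whose component modulo $D$ has order coprime to $p$. In particular, if $p\nmid\varphi(D)$, it holds for every Galois orbit of primitive characters modulo $q$.
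\end{theorem}

When the component modulo $D$ is real, the orbit has $\asymp p^k$ elements, which may be as few as $q^{3/11+\eta}$.

We do not prove the whole conjecture of \cite{KMN}. Orbits of size $q^\epsilon$ are out of our reach, we say nothing about prime moduli, and our constants $c$ are small. Summed over $a$, our estimate for \eqref{shortsum} gives $L(\half,\chi)\ll q^{\sigma+\epsilon}$ without the Riemann hypothesis, close to the exponent $0.1645$ of \cite{Mil}. So any improvement of $\sigma$ by exponential sums alone would be an improvement of that kind of bound as well.

We first give the arguments for Theorems \ref{mainthm} and \ref{firstthm}. The changes needed for Theorem \ref{compthm} are made in Section \ref{compsection}.

\section{Preliminaries}

\subsection*{Notation}
The letter $p$ is an odd prime and $v$ is the $p$-adic valuation. We have $q=p^k$ except where an arbitrary or composite modulus is specified. We write $\epsilon$ for an arbitrarily small positive number, whose value may change from line to line. Unless we say otherwise, implied constants may depend on $p$, $\epsilon$, $\eta$ and the parameter $\theta$ in \eqref{moldef}. We put $e(x)=e^{2\pi ix}$ for real $x$, and use the same symbol for the character of $\Q_p/\Z_p$ which agrees with this on $\Z[1/p]$. We regard characters modulo $p^k$ as functions on $\Z_p$. By Postnikov's formula \cite[Lemma 13]{Mil}, each primitive $\chi$ modulo $q$ has an associated integer $\ell$, coprime to $p$, such that
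\begin{equation}\label{postnikov}
\chi(1+t)=e\Big(\frac{\ell\log_p(1+t)}{q}\Big)\qquad(t\in p\Z_p),
\end{equation}
where $\log_p$ is the $p$-adic logarithm.

\subsection{Approximate functional equation}

The following is \cite[Theorem 5.3]{IK} with $G(u)=1$ and $X=1$.

\begin{lemma}\label{afe}
Let $\chi$ be primitive modulo $q$, with $\chi(-1)=(-1)^\iota$, $\iota\in\{0,1\}$, and Gauss sum $\tau(\chi)$. Put $\varepsilon(\chi)=\tau(\chi)/(i^\iota\sqrt q)$ and
\[
U(x)=\frac1{\Gamma(\frac14+\frac\iota2)}\int_{\pi x^2}^\infty e^{-t}\,t^{\frac14+\frac\iota2}\,\frac{dt}t.
\]
Then
\[
L(\thalf,\chi)=\sum_{n\ge1}\frac{\chi(n)}{\sqrt n}U\Big(\frac n{\sqrt q}\Big)+\varepsilon(\chi)\sum_{n\ge1}\frac{\overline\chi(n)}{\sqrt n}U\Big(\frac n{\sqrt q}\Big).
\]
\end{lemma}

Note that $U(x)=1+O(x^{1/2})$ and $x^jU^{(j)}(x)\ll_{j,A}(1+x)^{-A}$ for all $j,A\ge0$.

\subsection{Character averages}

Let $H=p^{\kappa+1}$, and let $\Psi_\kappa$ be the group of characters modulo $H$ of order dividing $p^\kappa$. These characters are even. For $\kappa\le k-2$ the thin orbits are the cosets $\chi_0\Psi_\kappa$ with $\chi_0$ primitive. We write $m\sim n$ if $p\nmid mn$ and $m\equiv\zeta n\bmod H$ for one of the $p-1$ roots of unity $\zeta\in\Z_p$. The use of the $p$-adic Roth theorem in the next lemma is taken from \cite{KMN}.

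\begin{lemma}\label{chiavg}
The average of $\psi(m)\overline\psi(n)$ over $\psi\in\Psi_\kappa$ is $1$ if $m\sim n$, and $0$ otherwise. If $\kappa$ is large enough in terms of $p$, and $m\sim n$ with $1\le m,n\le H^{1/3}$, then $m=n$.
\end{lemma}

\begin{proof}
The group $(\Z/H\Z)^\times$ is the product of the group of roots of unity and a cyclic group of order $p^\kappa$, and $\Psi_\kappa$ is the annihilator of the first factor. This gives the first claim. For the second, let $m\equiv\zeta n\bmod H$. If $\zeta\ne\pm1$, then $\zeta$ is an algebraic irrational, and Ridout's theorem \cite{Rid} gives $|m-\zeta n|_p\gg\max(m,n)^{-5/2}\ge H^{-5/6}$. This is impossible for large $H$. The case $\zeta=-1$ is excluded by $0<m+n<H$, and $\zeta=1$ gives $m=n$.
\end{proof}

Below the square root, the root number varies in a very simple and well known way.

\begin{lemma}\label{rootnumber}
Suppose that $H^2\mid q$. Let $\chi$ be primitive modulo $q$, with $\ell$ as in \eqref{postnikov}. Then $\varepsilon(\chi\psi)=\varepsilon(\chi)\psi(\ell)$ for all $\psi\in\Psi_\kappa$. Consequently, for $p\nmid b$, the product $\varepsilon(\chi\psi)\overline{\chi\psi}(b)$ is independent of $\psi$ exactly when $b\sim\ell$.
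\end{lemma}

\begin{proof}
In $\tau(\chi\psi)=\sum_n\chi\psi(n)e(n/q)$, replace $n$ by $n(1+tq/H)$. By \eqref{postnikov} the summand is multiplied by $e((n+\ell)t/H)$. Averaging over $t$ modulo $H$ leaves only the terms with $n\equiv-\ell\bmod H$, on which $\psi(n)=\psi(\ell)$.
\end{proof}

\subsection{Mollifiers}\label{molsection}

Fix, once and for all, a smooth function $\Phi$ supported in $[-1,1]$ with $\Phi(0)=1$. For a character $\chi$ to an arbitrary modulus $q$, and $\theta>0$, let
\begin{equation}\label{moldef}
M(\chi)=\sum_{m\le q^\theta}\frac{\mu(m)\chi(m)}{\sqrt m}\,\Phi\Big(\frac{\log m}{\theta\log q}\Big).
\end{equation}
Fourier inversion for $e^t\Phi(t)$ provides a Schwartz function $\phi$ such that, for all $m\ge1$,
\begin{equation}\label{fourier}
\Phi\Big(\frac{\log m}{\theta\log q}\Big)=\int_{-\infty}^\infty\phi(\xi)\,m^{-s}\,d\xi,\qquad s=s(\xi)=\frac{1+i\xi}{\theta\log q}.
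\end{equation}
For any finite set $\cF$ of characters, the Cauchy--Schwarz inequality gives
\begin{equation}\label{ratio}
\#\{\chi\in\cF:L(\thalf,\chi)\ne0\}\cdot\sum_{\chi\in\cF}|L(\thalf,\chi)M(\chi)|^2\ge\Big|\sum_{\chi\in\cF}L(\thalf,\chi)M(\chi)\Big|^2.
\end{equation}
Our results on the two moments are as follows.

\begin{proposition}\label{1stmol}
Let $\eta>0$ and $\delta=\frac15\min(\eta,\frac1{978})$. Let $q=p^k$ and $(\sigma+\eta)k\le\kappa\le k/2-1$. For $0<\theta\le\delta$ and any thin orbit $\cO_\kappa$, we have
\[
\frac1{|\cO_\kappa|}\sum_{\chi\in\cO_\kappa}L(\thalf,\chi)M(\chi)=1+O\Big(\frac1{\log q}\Big).
\]
\end{proposition}

\begin{proposition}\label{2ndmol}
Let $0<\nu\le1$ and $0<\theta\le\nu/2$. Let $\cF$ be a nonempty set of primitive characters to an arbitrary modulus $q\ge3$, such that
\begin{equation}\label{orth}
\frac1{|\cF|}\sum_{\chi\in\cF}\chi(m)\overline\chi(n)=\mathbf 1_{m=n}\qquad\text{for }1\le m,n\le q^\nu,\ (mn,q)=1.
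\end{equation}
Then
\[
\frac1{|\cF|}\sum_{\chi\in\cF}|L(\thalf,\chi)M(\chi)|^2\ll1,
\]
where the implied constant depends only on $\nu$ and $\theta$.
\end{proposition}

Proposition \ref{1stmol} does not use the Riemann hypothesis, and it already shows that each of these orbits contains a character with $L(\half,\chi)\neq0$.

To deduce Theorem \ref{mainthm}, we may assume that $\eta\le\frac14$. Splitting $\cO_\kappa$ into smaller thin orbits, we may also assume that $\kappa=\lceil(\sigma+\eta)k\rceil$, which is at most $k/2-1$ for large $k$. Since $\sigma/3>\frac1{20}$, Lemma \ref{chiavg} gives \eqref{orth} for $\cF=\cO_\kappa$ with $\nu=\frac1{20}$. We take $\theta=\delta$ and insert the two propositions in \eqref{ratio}. The average in Proposition \ref{1stmol} has modulus at least $\half$ for large $k$, so the resulting constant $c$ depends only on $\eta$.

\subsection{The Riemann hypothesis}

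By \cite{AC} (see \cite[Theorem 1.1]{Liu}), every zero of a Dirichlet $L$-function in the strip $0<\Re(s)<1$ has real part $\half$. We need only the following consequence, due to Soundararajan \cite{Sou}.

\begin{lemma}\label{sound}
There is an absolute constant $C$ such that, for every primitive $\chi$ to an arbitrary modulus $q\ge3$ and every $1<x\le q$,
\[
\log|L(\thalf,\chi)|\le\Re\sum_{2\le n\le x}\frac{\Lambda(n)\chi(n)}{n^{\half+\frac1{\log x}}\log n}\,\frac{\log(x/n)}{\log x}+C\,\frac{\log q}{\log x}.
\]
\end{lemma}

\begin{proof}
For $x\ge e^2$ this is the main proposition of \cite{Sou}, in the form given for general $L$-functions in \cite[Theorem 2.1]{Cha}, with $\lambda=1$. For $x<e^2$ the sum is bounded, and the claim follows from $L(\half,\chi)\ll q$.
\end{proof}

\subsection{Exponential sums}

The estimate behind Proposition \ref{1stmol} is the following.

\begin{proposition}\label{short}
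Let $\chi$ be primitive modulo $q=p^k$, and let $H$ be a power of $p$ with $q^\sigma\le H<q$. Let $w$ be smooth and supported in $[1,2]$, with $w^{(j)}\ll_j1$. For every integer $a$ and every $1\le X\le q^{3/5}$, we have
\[
\sum_{n\equiv a\bmod H}\chi(n)\,w\Big(\frac nX\Big)\ll1+X^{\half}q^\epsilon\Big(\frac{q^\sigma}{\min(H,q^{1/6})}\Big)^{\frac14}.
\]
\end{proposition}

Its proof uses a $p$-adic version of van der Corput's derivative tests. Results of this type are familiar (compare \cite{HB,Mil}). We prove the form that we need, which makes no assumption on the lower derivatives. Let $\mathcal U=\Z_p[[px]]^\times$ be the set of power series $\sum u_jx^j$ with $u_0\in\Z_p^\times$ and $u_j\in p^j\Z_p$.

\begin{lemma}\label{vdc}
Let $r\ge2$, and let $f\in\Q_p[[x]]$ satisfy $f^{(r)}\in T^{-1}\mathcal U$ for some $T\in p^\Z$. If $N\ge1$ and $I$ is an interval of length at most $N$, then
\[
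\sum_{x\in I\cap\Z}e(f(x))\ll_r N\log(2+T)\Big\{\Big(\frac T{N^r}\Big)^{\frac1{2^r-2}}+T^{-2^{1-r}}+N^{-2^{1-r}}\Big\}.
\]
\end{lemma}

\begin{proof}
Call the sum $S$. The bound is trivial if $T\le1$, so let $T>1$. Write $f^{(r)}=T^{-1}u$ with $u=\sum u_jx^j$. As $p$ is odd, for $j\ge1$ we have
\begin{equation}\label{integral}
\frac{p^j}{j+1}\in p\Z_p,\qquad\frac{p^j}{(j+1)(j+2)}\in\Z_p.
\end{equation}

Suppose first that $r=2$. Then $f(x)=f(0)+f'(0)x+g(x)/T$. By \eqref{integral}, the series $g$ has coefficients in $\Z_p$, and $g'(x)\equiv u_0x\bmod p\Z_p[[x]]$. Hence $g'$ is an isometry of $\Z_p$. Let $T_1$ be the least power of $p$ with $T\mid T_1^2$. In a complete sum $\sum_{x\bmod T}e((g(x)+bx)/T)$, a class $x$ modulo $T_1$ contributes zero unless $g'(x)\equiv-b\bmod T/T_1$. The complete sum is therefore at most $T_1\ll T^{1/2}$ in modulus. For a suitable real number $\xi$, completion gives
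\[
S\ll T^{-\half}\sum_{b\bmod T}\min\big(N,\|\xi-b/T\|^{-1}\big)\ll NT^{-\half}+T^\half\log T,
\]
as required.

Now let $r\ge3$, and put $\alpha=1/(2^{r-1}-2)$ and $\beta=2^{2-r}$. Let $V\ge1$ be a power of $p$. Splitting $S$ into classes modulo $V$ and applying Cauchy--Schwarz, we get $|S|^2\le V\sum_{|h|\le N/V}|S_h|$. Here $S_h$ is a sum over a subinterval of $I$ with phase $f_h(x)=f(x+Vh)-f(x)$. We have
\[
f_h^{(r-1)}(x)=\frac{Vh}T\sum_{i\ge0}\frac{u^{(i)}(x)}{i!}\,\frac{(Vh)^i}{i+1},
\]
and the series on the right lies in $\mathcal U$ by \eqref{integral}. For $h\neq0$ we may thus apply the case $r-1$ with $T/(Vp^{v(h)})$ in place of $T$. Since $p^{\beta v(h)}$ is bounded on average, this gives
\[
\frac{|S|^2}{N^2\log(2+T)}\ll\frac VN+\Big(\frac T{VN^{r-1}}\Big)^\alpha+\Big(\frac VT\Big)^\beta+N^{-\beta}.
\]
Choose the least $V$ for which the second term is at most $\max(V/N,N^{-\beta})$. If $V=1$, the right side is $\ll T^{-\beta}+N^{-\beta}$. If $V>1$, the second term is also $\gg\max(V/N,N^{-\beta})$, which means that
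\[
\frac VN\ll\Big(\frac T{N^r}\Big)^{\frac\alpha{1+\alpha}}\qquad\text{and}\qquad\frac TV\gg N^{r-1-\beta/\alpha}\ge N.
\]
In either case the right side is $\ll(T/N^r)^{\alpha/(1+\alpha)}+T^{-\beta}+N^{-\beta}$. Taking square roots completes the induction.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Proposition \ref{short}}

Call the sum $S$. We may assume that $k$ is large and that $p\nmid a$. If $H>q^{1/6}$, let $H_0$ be the largest power of $p$ not exceeding $q^{1/6}$. Detecting $n\equiv a\bmod H$ by characters $\psi$ modulo $H$, we see that $|S|$ is at most the largest of the corresponding sums over $n\equiv a\bmod H_0$ for the primitive characters $\chi\psi$. So we may assume that $q^\sigma\le H\le q^{1/6}$. We may also assume that $X\ge H$, as otherwise $S\ll1$.

Let $R$ be the least power of $p$ with $R\ge q^\sigma$, so that $R\le H$. Splitting $S$ into $R$ classes modulo $HR$ and applying Cauchy--Schwarz, we obtain
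\begin{equation}\label{differenced}
|S|^2\le R\sum_{t\equiv0\bmod HR}C(t),\qquad C(t)=\sum_{n\equiv a\bmod H}\chi(n+t)\overline\chi(n)\,w\Big(\frac{n+t}X\Big)\overline w\Big(\frac nX\Big).
\end{equation}
We have $C(0)\ll X/H$. Every other $t$ with $C(t)\neq0$ can be written uniquely as $Gh$, where $p\nmid h$ and $G$ is a power of $p$ with $HR\le G\le X$. We will show that for each such $G$,
\begin{equation}\label{goal}
\sum_{p\nmid h}C(Gh)\ll\frac{Xq^\epsilon}{(HR)^{1/2}}.
\end{equation}
By \eqref{differenced} this gives $|S|^2\ll Xq^\epsilon(R/H)^{1/2}$, which is the proposition.

\subsubsection*{\bf The dual sum}
Put $Q=q/G$. Then $Q\ge q^{2/5}$, so $H^2\mid Q$. By \eqref{postnikov} and Poisson summation modulo $Q$,
\[
C(Gh)=\frac XQ\sum_{m\in\Z}\Omega\Big(\frac{Gh}X,\frac{mX}Q\Big)K(h,m),\qquad K(h,m)=\sum_{\substack{n\bmod Q\\ n\equiv a\bmod H}}e\Big(\frac{F(n)}Q\Big),
\]
where
\[
\Omega(s,\xi)=\int w(t+s)\overline w(t)e(-\xi t)\,dt,\qquad F(n)=\frac\ell G\log_p\Big(1+\frac{Gh}n\Big)+mn.
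\]
Here $\Omega$ is a Schwartz function on $\mathbb R^2$. For $n\in\Z_p^\times$ we have $F'(n)=m-\ell h/(n(n+Gh))$, and for $j\ge2$,
\[
\frac{F^{(j)}(n)}{j!}=\frac{(-1)^{j-1}\ell}{jG}\big((n+Gh)^{-j}-n^{-j}\big)\in\Z_p.
\]
For $j=2$ this is congruent to the unit $\ell h/n^3$ modulo $p$.

Replacing $n$ by $n+Q/H$ multiplies $K(h,m)$ by $e((m-\ell h/a^2)/H)$. Hence $K(h,m)=0$ unless $(h,m)$ lies in the lattice
\[
\mathcal L=\{(h,m)\in\Z^2:\ a^2m\equiv\ell h\bmod H\},
\]
which has determinant $H$. Let $(h,m)\in\mathcal L$ with $p\nmid h$, so that also $p\nmid m$. Define $z,\omega,n_0\in\Z_p^\times$ by
\[
z^2=\frac{hm}\ell,\quad z\equiv\frac ha\bmod H,\qquad\omega=\Big(1+\frac{G^2z^2}4\Big)^\half,\qquad n_0=\frac{\ell z}m\Big(\omega-\frac{Gz}2\Big),
\]
where $\omega\equiv1\bmod p$. Then $n_0\equiv a\bmod H$ and $n_0+Gh=\frac{\ell z}m(\omega+\frac{Gz}2)$. It follows that $n_0(n_0+Gh)=\ell h/m$, that is, $F'(n_0)=0$.

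We can therefore write $F(n_0+t)=F(n_0)+\thalf F''(n_0)\,\tilde t^{\,2}$, where $\tilde t\in t+t^2\Z_p[[t]]$. The map $t\mapsto\tilde t$ is an isometry of $H\Z_p$, so it permutes the classes modulo $Q$. What remains is $H$ times a quadratic Gauss sum modulo $Q/H^2$, and thus
\[
K(h,m)=\gamma(h)\,Q^{\half}\,e\Big(\frac{\Theta(h,m)}Q\Big),\qquad\Theta(h,m)=F(n_0),
\]
where $|\gamma(h)|=1$ and $\gamma(h)$ depends only on $h$ modulo $p$. Since $1+Gh/n_0=(\omega+Gz/2)^2$, we have
\[
\Theta(h,m)=\frac{2\ell}G\log_p\Big(\omega+\frac{Gz}2\Big)+\ell z\omega-\frac{Ghm}2.
\]
As a power series in $z$, the sum of the first two terms vanishes at $0$ and has derivative $2\ell\omega$. Integrating the binomial series for $\omega$, we find that
\begin{equation}\label{phase}
\Theta(h,m)=2\ell z-\frac{Ghm}2+\frac{G^2}pE(z),
\end{equation}
where $E$ is a power series whose coefficients lie in $\Z_p$ and tend to zero.

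Now fix a small $\epsilon>0$, and put
\[
A=\frac{q^\epsilon X}G,\qquad B=\frac{q^\epsilon Q}X,\qquad P=\frac{AB}H=\frac{q^{1+2\epsilon}}{G^2H},\qquad T_0=\frac Q{H^2}.
\]
By the decay of $\Omega$, the left side of \eqref{goal} equals $XQ^{-1/2}\Sigma+O(q^{-10})$, where
\begin{equation}\label{Sigma}
\Sigma=\sum_{\substack{(h,m)\in\mathcal L,\ p\nmid h\\ |h|\le A,\ |m|\le B}}\gamma(h)\,\Omega\Big(\frac{Gh}X,\frac{mX}Q\Big)e\Big(\frac{\Theta(h,m)}Q\Big).
\end{equation}

\subsubsection*{\bf Lines in the lattice}
Let $(h_1,m_1)$ be a nonzero vector of $\mathcal L$ that minimizes $\max(|h|/A,|m|/B)$, and call the minimum $1/N$. We may assume that $N\ge1$, since otherwise \eqref{Sigma} is empty. By Minkowski's theorem,
\begin{equation}\label{minkowski}
N\ge P^{\half},\qquad|h_1m_1|\le\frac{AB}{N^2}\le H.
\end{equation}
Each point in \eqref{Sigma} satisfies $hm_1-mh_1=Hy$ for an integer $y$ with $|y|\le2P/N$. The points with a given $y$ differ from one another by integer multiples of $(h_1,m_1)$.

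The points with $y=0$ are themselves multiples of $(h_1,m_1)$. If there are any, then $h_1m_1\ne0$, and their number is at most $2N\le2(AB)^{1/2}$.

Let $y\ne0$. Split the corresponding line into at most $p$ progressions
\[
(h,m)=(h_0,m_0)+px\,(h_1,m_1),\qquad p\nmid h_0m_0,
\]
in each of which $x$ runs over the integers in an interval of length at most $N$. On such a progression $\gamma(h)$ is constant. The weight $\Omega$ is bounded and has bounded total variation along any line, so it may be removed by partial summation. We are left with sums of $e(f(x))$, where $f(x)=\Theta(h,m)/Q$.

Let $J=\gcd(h_1,H)$, which equals $\gcd(m_1,H)$ by the definition of $\mathcal L$. Put
\[
t=pJx,\qquad\alpha=\frac{h_1}{Jh_0},\qquad\beta=\frac{m_1}{Jm_0},\qquad\text{so that}\qquad\alpha-\beta=-\frac{Hy}{Jh_0m_0}.
\]
Along the progression we have $z=z_0\big((1+\alpha t)(1+\beta t)\big)^{1/2}\in\Z_p[[t]]$ for a unit $z_0$, and
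\begin{equation}\label{second}
\frac{d^2z}{dt^2}=-\frac{z_0(\alpha-\beta)^2}4\,W(t),\qquad W(t)=\big((1+\alpha t)(1+\beta t)\big)^{-\frac32}.
\end{equation}
In \eqref{phase}, the middle term has degree at most two in $t$, and $E(z)\in\Z_p[[t]]$. Hence, for $r\ge3$,
\begin{equation}\label{higher}
f^{(r)}(x)\in\frac{(pJ)^r}Q\Big(-\frac{\ell z_0}2(\alpha-\beta)^2\,W^{(r-2)}(t)+\frac{G^2}p\Z_p[[t]]\Big).
\end{equation}

\subsubsection*{Case $1$}
Suppose that $h_1m_1\ne0$. Then $J\le H^{1/2}$ by \eqref{minkowski}. So $\alpha$ and $\beta$ are units, and they are congruent modulo $H/J$, hence modulo $p^2$. Thus $W(t)\equiv(1+\alpha t)^{-3}$ and $W'''(t)\equiv-60\alpha^3(1+\alpha t)^{-6}$ modulo $p^2\Z_p[[t]]$. As $v(60)\le1$, this shows that $W'''\in60\,\Z_p[[t]]^\times$. Moreover
\[
y^2\le4P\le4q^{1-5\sigma+2\epsilon},\qquad(G/H)^2\ge q^{2\sigma}.
\]
Since $7\sigma>1$, it follows that $G^2/p\in60p(\alpha-\beta)^2\Z_p$ for large $k$. The first term in \eqref{higher} therefore dominates when $r=5$, and $f^{(5)}\in T^{-1}\mathcal U$ with
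\[
T\asymp\frac{T_0}{J^3p^{2v(y)}},\qquad\text{so that}\qquad\frac{T_0}{H^{3/2}p^{2v(y)}}\ll T\ll T_0.
\]
We apply Lemma \ref{vdc} with $r=5$ and sum over $0<|y|\le2P/N$. The factor $p^{v(y)/8}$ is bounded on average. Using $N\ge P^{1/2}$, we find that these lines contribute $\ll q^\epsilon P\Delta_1$ to $\Sigma$, where
\[
\Delta_1=\Big(\frac{T_0}{P^{5/2}}\Big)^{\frac1{30}}+\Big(\frac{H^{3/2}}{T_0}\Big)^{\frac1{16}}+P^{-\frac1{32}}.
\]

\subsubsection*{Case $2$}
Suppose that $h_1m_1=0$. Then $(h_1,m_1)$ is $\pm(H,0)$ or $\pm(0,H)$. So $J=H$, one of $\alpha,\beta$ is zero, and the other is a unit. Now $W'\in3\,\Z_p[[t]]^\times$, and \eqref{higher} gives $f'''\in T^{-1}\mathcal U$ with $T\asymp T_0/H$. By Lemma \ref{vdc} with $r=3$, the lines with $y\neq0$ contribute $\ll q^\epsilon P\Delta_2$, where
\[
\Delta_2=\Big(\frac{T_0}{HP^{3/2}}\Big)^{\frac16}+\Big(\frac H{T_0}\Big)^{\frac14}+P^{-\frac18}.
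\]

\subsubsection*{\bf Collecting the estimates}
We have shown that $\Sigma\ll(AB)^{1/2}+q^\epsilon P(\Delta_1+\Delta_2)$. Write $G=gH^2$, so that $g\ge R/H$, $P=q^{1+2\epsilon}/(g^2H^5)$ and $T_0=q/(gH^4)$. Letting $\epsilon$ vary again, we obtain
\[
XQ^{-\half}\Sigma\ll\frac{Xq^\epsilon}H\Big(g^{-\half}+g^{-\frac32}\,\frac{q^{1/2}}{H^3}(\Delta_1+\Delta_2)\Big).
\]
In each of the six terms of $\Delta_1+\Delta_2$, the exponent of $g$ lies between $0$ and $\frac13$. The second term in the parentheses is therefore at most $(H/R)^{3/2}$ times
\[
\Big(\frac{q^{27}}{H^{163}}\Big)^{\frac1{60}}+\Big(\frac{q^{14}}{H^{85}}\Big)^{\frac1{32}}+\Big(\frac{q^{15}}{H^{91}}\Big)^{\frac1{32}}+\Big(\frac{q^5}{H^{31}}\Big)^{\frac1{12}}+\Big(\frac q{H^7}\Big)^{\frac14}+\Big(\frac{q^3}{H^{19}}\Big)^{\frac18}.
\]
Each summand has the form $(q^{\sigma'}/H)^d$ with $\sigma'\le\sigma$ and $d\ge1$, and so it is at most $R/H$. Thus $XQ^{-1/2}\Sigma\ll Xq^\epsilon H^{-1}(H/R)^{1/2}$. This is \eqref{goal}, and Proposition \ref{short} is proved.
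\qed

\subsection{Proof of Proposition \ref{1stmol} and Theorem \ref{firstthm}}

We may assume that $k$ is large. Let $\cO_\kappa=\chi_0\Psi_\kappa$, let $\ell$ be attached to $\chi_0$ by \eqref{postnikov}, and put $H=p^{\kappa+1}$ and $Z=H^{1/6}$. Then $q^{1/40}\le Z\le q^{1/12}$. Let $1\le m\le Z$ with $p\nmid m$. All characters in $\cO_\kappa$ have the same parity, so Lemmas \ref{afe}, \ref{chiavg} and \ref{rootnumber} give
\begin{equation}\label{opened}
\frac1{|\cO_\kappa|}\sum_{\chi\in\cO_\kappa}L(\thalf,\chi)\chi(m)=\sum_{\substack{n\ge1\\ nm\sim1}}\frac{\chi_0(nm)}{\sqrt n}U\Big(\frac n{\sqrt q}\Big)+\varepsilon(\chi_0)\chi_0(m)\sum_{\substack{n\ge1\\ n\sim\ell m}}\frac{\overline\chi_0(n)}{\sqrt n}U\Big(\frac n{\sqrt q}\Big).
\end{equation}
In each sum, $n$ runs over $p-1$ classes modulo $H$.

We first bound the terms with $n>Z$, using a smooth partition of unity into ranges $X\le n\le2X$. The ranges with $X<H$ contain $O(1)$ terms in all, which contribute $O(Z^{-1/2})$. Those with $X>q^{3/5}$ are negligible by the decay of $U$. By Proposition \ref{short} for $\chi_0$ or $\overline\chi_0$, each of the other $O(\log q)$ ranges contributes $\ll H^{-1/2}+q^{-5\delta/4+\epsilon}$. The total is $O(q^{-\delta})$.

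By Lemma \ref{chiavg}, each sum in \eqref{opened} has at most one term with $n\le Z$, and the first has such a term only for $n=m=1$. For these terms $U(n/\sqrt q)=1+O(q^{-1/5})$. Hence
\begin{equation}\label{twisted}
\frac1{|\cO_\kappa|}\sum_{\chi\in\cO_\kappa}L(\thalf,\chi)\chi(m)=\mathbf1_{m=1}+\varepsilon(\chi_0)\chi_0(m)\sum_{\substack{n\le Z\\ n\sim\ell m}}\frac{\overline\chi_0(n)}{\sqrt n}+O(q^{-\delta}).
\end{equation}
The case $m=1$ is Theorem \ref{firstthm}, since $b^{-1/2}\le q^{-\delta}$ if $b>Z$.

We now sum \eqref{twisted} against the coefficients in \eqref{moldef}. The first term gives $1$, and the error terms add up to $O(q^{\theta/2-\delta})$. It remains to show that
\begin{equation}\label{dualdiag}
\sum_{\substack{m\le q^\theta,\ n\le Z\\ n\sim\ell m}}\frac{\mu(m)\chi_0(m)\overline\chi_0(n)}{\sqrt{mn}}\,\Phi\Big(\frac{\log m}{\theta\log q}\Big)\ll\frac1{\log q}.
\end{equation}
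If $(m,n)$ and $(m',n')$ both occur here, then $nm'\sim n'm$, and so $nm'=n'm$ by Lemma \ref{chiavg}. Thus, if the sum is not empty, its terms are the pairs $(jm_0,jn_0)$ in the given ranges with $p\nmid j$, for a single coprime pair $(m_0,n_0)$. The modulus of the sum is
\[
\frac1{\sqrt{m_0n_0}}\,\Big|\sum_{\substack{j\le Z/n_0\\ p\nmid j}}\frac{\mu(jm_0)}j\,\Phi\Big(\frac{\log jm_0}{\theta\log q}\Big)\Big|.
\]
If $n_0>q^\theta$, this is $\ll q^{-\theta/2}\log q$. Otherwise $Z/n_0\ge q^\theta$, so the condition $j\le Z/n_0$ can be dropped. By \eqref{fourier}, the sum over $j$ then equals
\[
\mu(m_0)\int_{-\infty}^\infty\frac{\phi(\xi)\,m_0^{-s}}{\zeta(1+s)}\prod_{\substack{r\mid pm_0\\ r\text{ prime}}}\Big(1-\frac1{r^{1+s}}\Big)^{-1}d\xi\ll\frac{m_0}{\varphi(m_0)\log q},
\]
because $1/\zeta(1+s)\ll|s|$ for $\Re(s)>0$. Since $m_0/\varphi(m_0)\ll\sqrt{m_0}$, we obtain \eqref{dualdiag}.
\qed

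\subsection{Proof of Proposition \ref{2ndmol}}

In this proof implied constants depend only on $\nu$ and $\theta$. The letter $C$ denotes absolute constants, not always the same, and $r$ runs over primes. We may assume that $q$ is large. Following \cite{Har}, we majorize $|L(\half,\chi)|^2$ by short Dirichlet polynomials. We then estimate their mean values in a random model.

\subsubsection*{\bf A majorant}
For $j\ge1$ put
\[
u_j=2^j,\qquad x_j=q^{1/u_j},\qquad K_j=u_j^{3/4},\qquad d_j=\lfloor\nu u_j/16\rfloor.
\]
Fix $j_0$, depending only on $\nu$, so that $d_{j_0}\ge1$ and $\sum_{i\ge j_0}10u_i^{-1/4}\le\nu/8$. Let $J>j_0$ be the least index with $x_J<2$. Define
\[
\cP_j(\chi)=\Re\sum_{n\ge2}\frac{\Lambda(n)c_j(n)\chi(n)}{\sqrt n\log n},\qquad c_j(n)=n^{-1/\log x_j}\max\Big(0,1-\frac{\log n}{\log x_j}\Big),
\]
and $Y_j=\cP_j-\cP_{j+1}$. Since $\cP_J=0$, Lemma \ref{sound} gives
\begin{equation}\label{pointwise}
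|L(\thalf,\chi)|^2\le e^{Cu_j}\prod_{j\le i<J}e^{2Y_i(\chi)}\qquad(j_0\le j\le J).
\end{equation}
Let $E_i(t)=\sum_{0\le n\le10K_i}t^n/n!$. For every real $t$ we have
\begin{equation}\label{taylor}
|E_i(t)e^{-t}-1|\le e^{|t|}\sum_{n>10K_i}\frac{|t|^n}{n!}\le2^{-10K_i}e^{3|t|},
\end{equation}
and the right side is at most $e^{-3K_i}$ when $|t|\le K_i$. Put
\[
F_{j_0}=1,\qquad F_j=\Big(\frac{Y_{j-1}}{K_{j-1}}\Big)^{d_j}\quad(j>j_0),\qquad B_j=F_j\prod_{j\le i<J}E_i(Y_i).
\]
Given $\chi$, take the least $j\in[j_0,J]$ such that $|Y_i(\chi)|\le K_i$ for all $j\le i<J$. Then $|F_j(\chi)|\ge1$. Applying \eqref{pointwise} and \eqref{taylor} with this $j$, we see that every $\chi\in\cF$ satisfies
\begin{equation}\label{majorant}
|L(\thalf,\chi)|^2\ll\sum_{j_0\le j\le J}e^{Cu_j}B_j(\chi)^2.
\end{equation}

Each $B_j(\chi)$ is a linear combination of products $\chi(m)\overline\chi(n)$ with
\[
\frac{\log mn}{\log q}\le\frac{2d_j}{u_j}+\sum_{i\ge j_0}\frac{10K_i}{u_i}\le\frac\nu4.
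\]
Hence $B_j(\chi)^2|M(\chi)|^2$ involves only $m,n\le q^\nu$. Let $f$ be a random completely multiplicative function, with $f(r)=0$ for $r\mid q$, and with the other $f(r)$ independent and uniform on the unit circle. We define $\cP_j$, $Y_j$, $F_j$, $B_j$ and $M$ at $f$ by the same formulas, and write $\|\cdot\|_d$ for the $L^d$ norm of a random variable. By \eqref{orth} and \eqref{majorant},
\begin{equation}\label{transfer}
\frac1{|\cF|}\sum_{\chi\in\cF}|L(\thalf,\chi)M(\chi)|^2\ll\sum_{j_0\le j\le J}e^{Cu_j}\|B_jM\|_2^2.
\end{equation}

\subsubsection*{\bf The random model}
By H\"older's inequality,
\begin{equation}\label{holder}
\|B_jM\|_2\le\|F_j\|_6\cdot\Big\|\prod_{j\le i<J}E_i(Y_i)e^{-Y_i}\Big\|_6\cdot\|e^{\cP_j}M\|_6.
\end{equation}
All three factors are controlled by one estimate. Suppose that $|c(n)|\le2$ and that $c$ is supported on powers of primes $r\le q$, and let
\[
Y=\Re\sum_{n\ge2}\frac{\Lambda(n)c(n)f(n)}{\sqrt n\log n}.
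\]
The contributions of the different primes to $Y$ are independent and have mean zero, and that of $r$ is at most $|c(r)|/\sqrt r+C/r$ in modulus. Hoeffding's lemma therefore gives
\begin{equation}\label{hoeffding}
\mathbb E\,e^{tY}\le\exp\Big(Ct^2\Big(1+\sum_r\frac{|c(r)|^2}r\Big)\Big)\qquad(t\in\mathbb R).
\end{equation}

We have $0\le1-c_i(n)\le2\log n/\log x_i$. So $c_i(r)-c_{i+1}(r)$ is at most $C\log r/\log x_i$ in modulus, and it vanishes for $r>x_i$. By \eqref{hoeffding}, $\mathbb E\,e^{tY_i}\le e^{Ct^2}$. It follows that, for $d\ge1$,
\[
\|Y_i\|_d\le C\sqrt d,\qquad\|e^{3|Y_i|}\|_d\le e^{Cd}.
\]
The first of these bounds gives
\begin{equation}\label{factor1}
\|F_j\|_6\le\big(Cu_j^{-1/4}\big)^{d_j}\qquad(j>j_0).
\end{equation}
We use the second together with \eqref{taylor} and H\"older's inequality with exponents $12i^2$, whose reciprocals have sum less than $\frac16$. This gives
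\begin{equation}\label{factor2}
\Big\|\prod_{j\le i<J}E_i(Y_i)e^{-Y_i}\Big\|_6\le\prod_{i\ge1}\big(1+2^{-10K_i}e^{Ci^2}\big)\ll1.
\end{equation}

For the last factor in \eqref{holder}, note that \eqref{fourier} yields
\[
M(f)=\int_{-\infty}^\infty\phi(\xi)\prod_{r\le q^\theta}\Big(1-\frac{f(r)}{r^{1/2+s}}\Big)d\xi.
\]
The modulus of the product, multiplied by $e^{\cP_j}$, equals $e^Y$ with $Y$ as above, where $c(n)=c_j(n)-\mathbf1_{r\le q^\theta}\,n^{-s}$ for $n$ a power of $r$. Let $x=\min(x_j,q^{\theta/(1+|\xi|)})$. For $r\le x$ we have $|c(r)|\le3\log r/\log x$. By Mertens' estimates,
\[
\sum_r\frac{|c(r)|^2}r\le C+4\log\frac{\log q}{\log x}\le C+4\log\frac{u_j(1+|\xi|)}\theta.
\]
Thus $\|e^Y\|_6\ll u_j^C(1+|\xi|)^C$ by \eqref{hoeffding}. As $\phi$ decays rapidly, Minkowski's integral inequality gives
\begin{equation}\label{factor3}
\|e^{\cP_j}M\|_6\ll u_j^C.
\end{equation}

Inserting \eqref{factor1}, \eqref{factor2} and \eqref{factor3} in \eqref{holder}, we find that the right side of \eqref{transfer} is
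\[
\ll1+\sum_{j>j_0}e^{Cu_j}\big(Cu_j^{-1/4}\big)^{2d_j}.
\]
Since $d_j\ge\nu u_j/32$, this series converges, and its sum depends only on $\nu$. This proves Proposition \ref{2ndmol}.
\qed

\subsection{The case of composite moduli}\label{compsection}

We now prove Theorem \ref{compthm}. Let $q=p^kD$. The case $D=1$ is contained in Theorem \ref{mainthm}, so let $D>1$. Take any $\chi_0=\chi_p\chi_D$ in the orbit $\cO$, where $\chi_p$ and $\chi_D$ are primitive modulo $p^k$ and $D$. The order of $\chi_0$ is $p^{k-1}d$, where $p\nmid d$ and $\chi_D^d=1$. For every integer $j$ the exponent $1+jpd$ is coprime to this order, and $\chi_0^{1+jpd}=\chi_0\chi_p^{jpd}$. Since $\chi_p^{pd}$ generates $\Psi_{k-2}$, the orbit $\cO$ is a disjoint union of cosets $\cF=\chi_0\Psi_{k-2}$. It suffices to treat one of them.

We take $\kappa=k-2$, $H=p^{k-1}$ and $Z=H^{1/6}$. Lemma \ref{chiavg} again gives \eqref{orth} with $\nu=\frac1{20}$, so Proposition \ref{2ndmol} applies to $\cF$. For the first moment we use the Dirichlet series itself, which converges at $\half$. For $1\le m\le Z$ coprime to $q$, we have
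\begin{equation}\label{compopen}
\frac1{|\cF|}\sum_{\chi\in\cF}L(\thalf,\chi)\chi(m)=\sum_{\substack{n\ge1\\ nm\sim1}}\frac{\chi_0(nm)}{\sqrt n}.
\end{equation}
In place of Proposition \ref{short} we use the theorem of Burgess \cite{Bur}: for any modulus $D>1$, the sum of a primitive character modulo $D$ over $N$ consecutive integers is $\ll N^{1/2}D^{3/16+\epsilon}$. A class modulo $H$ splits into $p$ classes modulo $p^k$. On each of them $\chi_p$ is constant, and the sum of $\chi_D$ is a constant of modulus one times a sum over consecutive integers. Hence, for $X\ge H$,
\[
\sum_{\substack{n\le X\\ n\equiv a\bmod H}}\chi_0(n)\ll\min\Big(\Big(\frac XH\Big)^{\half}D^{\frac3{16}+\epsilon},\,D\Big).
\]
By partial summation, the terms of \eqref{compopen} with $n>H$ contribute
\[
\ll H^{-\half}D^{\frac3{16}}q^\epsilon\ll q^{-\frac{11}{16}\eta+\epsilon},
\]
where we used $p^k\ge q^{3/11+\eta}$ and $D\le q^{8/11-\eta}$. The $O(1)$ terms with $Z<n\le H$ contribute $O(Z^{-1/2})$. By Lemma \ref{chiavg}, a term with $n\le Z$ occurs only for $n=m=1$. So \eqref{compopen} equals $\mathbf1_{m=1}+O(q^{-\delta})$, now with $\delta=\min(\frac\eta2,\frac1{80})$.

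With $\theta=\delta$, the average of $L(\half,\chi)M(\chi)$ over $\cF$ is therefore $1+O(q^{-\delta/2})$. Theorem \ref{compthm} follows from \eqref{ratio} and Proposition \ref{2ndmol}, as in Section \ref{molsection}.
\qed

\end{document}
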